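\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The RWP limit theorem by separation]{A Short Proof of the Robust Wasserstein Profile Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Robust Wasserstein Profile (RWP) function is the least cost of transporting an empirical measure to a distribution that satisfies a given estimating equation. Blanchet, Kang and Murthy determined its asymptotic behavior for the costs $\|u-w\|_q^\rho$. We prove their theorem, under their assumptions, by separating the origin from the convex set of moments that a given transport budget can reach. One argument covers every $\rho\ge1$ and $q\in[1,\infty]$. It needs no strong duality theorem, no localization of dual variables and no uniform law of large numbers. The matching lower bounds follow from H\"older's inequality, without the local Lipschitz condition of the original paper.
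\end{abstract}

\maketitle

\section{Introduction}

Distributionally robust optimization guards against every distribution within some transport budget of the data, and the user has to choose that budget. Blanchet, Kang and Murthy \cite{BKM} proposed taking it just large enough to reach, with high probability, a distribution under which the true parameter solves its estimating equation. The budget needed for this is the Robust Wasserstein Profile (RWP) function $R_n$, a transport analogue of Owen's empirical likelihood \cite{Owen}.

Their method rests on a limit theorem \cite[Theorem 3]{BKM}, which bounds $n^{\rho/2}R_n$ asymptotically by an explicit function of a Gaussian vector. Under further conditions, the bound is the weak limit \cite[Propositions 4 and 5]{BKM}. The goal of this paper is to give a short proof of all three statements.

\subsection{Reachable moments in a simple example}
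The idea can be seen in the estimation of a mean, whose one-dimensional case is solved by duality in \cite[Example 3]{BKM}.

\begin{example}
Let the estimating equation be $\E[h(W)]=0$ with $h(w)=w-\theta_*$, and let $\bar W_n$ be the sample mean. Which values of $\E[h]$ can be reached from the empirical measure at cost at most $\varepsilon^\rho$? Translating the sample reaches every point of the $\ell_q$-ball of radius $\varepsilon$ around $\bar W_n-\theta_*$. By Jensen's inequality, nothing else is reachable. The ball first contains the origin when $\varepsilon=\|\bar W_n-\theta_*\|_q$, so $R_n=\|\bar W_n-\theta_*\|_q^\rho$.
\end{example}

For nonlinear $h$ the reachable set is no longer a ball, but it is still convex, because transport plans can be mixed. If the budget is smaller than $R_n$, this set misses the origin, so it lies on one side of a hyperplane through the origin. Testing that fact on small displacements of the sample gives the theorem. We never have to construct a distribution that solves the estimating equation.

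\subsection{An overview of the contribution}\leavevmode

\textbf{A)} We prove the asymptotic upper bound in full generality (Theorem \ref{thm:main}). The proof in \cite{BKM} has four stages. It invokes strong duality for the problem of moments \cite{Isii}, after checking a Slater condition. It confines the dual variable to a compact set (Lemma 2 there). It proves a uniform law of large numbers on that set (Lemma 3 there). It then passes to the limit, separately for $\rho>1$ and $\rho=1$. Lemma \ref{lem:upper} below takes the place of these stages. The saving comes from the normalization: a separating vector can be given length one, so compactness is automatic, and only its limiting direction has to be tested.

\smallskip
\textbf{B)} We obtain both matching lower bounds from a single inequality (Proposition \ref{prop:limit}). This replaces the three-step truncation argument for \cite[Proposition 5]{BKM} and dispenses with its Assumption A6), the local Lipschitz continuity of the derivative of $h$.

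\subsection{On earlier work in Wasserstein projection and sensitivity analysis}
Later analyses of the RWP function also work with the dual problem. For quadratic costs, Blanchet, Murthy and Si \cite{BMS} let the parameter vary near its true value, retaining a version of A6), and Lin, Blanchet, Glynn and Nguyen \cite{LBGN} obtain higher-order expansions. Schennach and Starck \cite{SS} move the sample points directly, for the squared Euclidean cost, and study the Lagrange equations under smoothness and moment conditions on the derivative of $h$.

The ingredients of our proof are known. Displacing mass along a vector field, and applying H\"older's inequality along transport segments, are the two devices used by Bartl, Drapeau, Ob{\l}\'oj and Wiesel \cite{BDOW} to expand a worst-case expectation over a small Wasserstein ball; see also Gao, Chen and Kleywegt \cite{GCK}. Our Lemma \ref{lem:lower} is a direct adaptation of the argument in \cite{BDOW}. Those expansions concern one scalar expectation and assume growth conditions, whereas Theorem \ref{thm:main} concerns a system of exact equations and assumes none. Displacements confined to a compact set already appear in \cite{BKM}, inside the dual problem. Separation is the classical basis of duality for moment problems, and normalizing multipliers to avoid a constraint qualification goes back to John \cite{John}. What we add is the observation that separation, applied at each sample size, can replace the analysis of the dual problem altogether.

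\subsection{Organization}
Section \ref{sec:def} fixes the notation and Section \ref{sec:results} states the results. Section \ref{sec:concl} concludes. Complete proofs are in Appendix \ref{app}, after the references. They use only textbook facts, and no result of \cite{BKM}.

\section{Transport Costs and the RWP Function}\label{sec:def}

Let $W,W_1,W_2,\ldots$ be i.i.d.\ random vectors in $\R^m$ with law $\Pr_*$, and let $\Pr_n$ be the empirical measure of $W_1,\ldots,W_n$. The parameter $\theta_*$ stays fixed throughout, so we write $h:\R^m\to\R^r$ for the estimating function $h(\cdot,\theta_*)$, and $Dh$ for its $r\times m$ Jacobian matrix. The symbol $\Rightarrow$ denotes weak convergence.

Given a cost function $c$, the optimal transport cost $\mathcal D_c(\mathbb Q,\Pr_n)$ is the infimum of $\E_\pi[c(U,V)]$ over joint laws $\pi$ with $U\sim\mathbb Q$ and $V\sim\Pr_n$. We call $\pi$ a \emph{plan} if $V\sim\Pr_n$ and $h(U)$ is integrable. The RWP function is
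\begin{equation}\label{eq:R}
\begin{aligned}
R_n&=\inf\big\{\mathcal D_c(\mathbb Q,\Pr_n):\ \E_{\mathbb Q}[h]=0\big\}\\
&=\inf\big\{\E_\pi[c(U,V)]:\ \pi\text{ is a plan with }\E_\pi[h(U)]=0\big\}.
\end{aligned}
\end{equation}
It is a random variable with values in $[0,\infty]$; see Remark \ref{rem:meas} for measurability.

As in \cite{BKM}, the notation $X_n\lesssim_D X$ means that $\limsup_n\E[f(X_n)]\le\E[f(X)]$ whenever $f$ is bounded, continuous and non-decreasing. Here $f(\infty)=\sup f$.

\section{Asymptotics of the RWP Function}\label{sec:results}

\subsection{The upper bound}
The hypotheses are those of \cite[Theorem 3]{BKM}, with the same labels.

\smallskip
\textbf{Assumptions:}

\textbf{A1)} The cost is $c(u,w)=\|u-w\|_q^\rho$, with $q\in[1,\infty]$ and $\rho\in[1,\infty)$.

\textbf{A2)} $\E[h(W)]=0$ and $\E\|h(W)\|_2^2<\infty$.

\textbf{A3)} The function $h$ is of class $C^1$.

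\textbf{A4)} No $\zeta\ne0$ satisfies $\zeta^TDh(W)=0$ almost surely.

\smallskip
Define $p,\sigma\in[1,\infty]$ by $1/p+1/q=1$ and $1/\sigma+1/\rho=1$. By A2) and the central limit theorem,
\[
H_n:=\frac1{\sqrt n}\sum_{i=1}^nh(W_i)\ \Rightarrow\ H\sim\mathcal N\big(0,\E[h(W)h(W)^T]\big).
\]
For $\zeta,x\in\R^r$, put
\[
N(\zeta)=\big\|\,\|\zeta^TDh\|_p\,\big\|_{L^\sigma(\Pr_*)},
\qquad
S(x)=\sup\{\zeta^Tx:\ N(\zeta)\le1\}.
\]
No moment of $Dh(W)$ is assumed finite, so $N(\zeta)=\infty$ is allowed.

\begin{theorem}\label{thm:main}
Under A1)--A4), we have $n^{1/2}R_n^{1/\rho}\le S(H_n)+o_{\Pr}(1)$, and
\[
n^{\rho/2}R_n\ \lesssim_D\ \bar R(\rho):=S(H)^\rho .
\]
Moreover,
\begin{equation}\label{eq:Rbar}
\bar R(\rho)=
\begin{cases}
\displaystyle\max_{\zeta\in\R^r}\Big\{\rho\,\zeta^TH-(\rho-1)\,\E\|\zeta^TDh(W)\|_p^{\rho/(\rho-1)}\Big\}, & \rho>1,\\[8pt]
\displaystyle\max\Big\{\zeta^TH:\ \Pr\big(\|\zeta^TDh(W)\|_p>1\big)=0\Big\}, & \rho=1.
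\end{cases}
\end{equation}
\end{theorem}

\subsection{The weak limit}
The bound can be strict, because it may be cheap to send a little mass very far. For $\rho>1$, this is excluded by the growth condition of \cite{BKM}, in which the choice of matrix norm is immaterial.

\smallskip
\textbf{A5)} $\E\|W\|_q^\rho<\infty$, and some constant $\kappa$ satisfies $\|Dh(w)\|\le\kappa\|w\|_q^{\rho-1}$ whenever $\|w\|_q\ge1$.

\begin{proposition}\label{prop:limit}
Suppose that A1)--A4) hold, together with one of the following:
\begin{itemize}
\item[(i)] $\rho=1$ and the support of $\Pr_*$ is $\R^m$;
\item[(ii)] $\rho>1$ and A5) holds.
\end{itemize}
Then $n^{1/2}R_n^{1/\rho}=S(H_n)+o_{\Pr}(1)$, and $n^{\rho/2}R_n\Rightarrow\bar R(\rho)$.
\end{proposition}

A law with an almost everywhere positive density has full support, so case (i) contains \cite[Proposition 4]{BKM}. Case (ii) is \cite[Proposition 5]{BKM} without A6).

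\section{Conclusions}\label{sec:concl}
The upper bound for the RWP function follows from convexity of the set of reachable moments and a first-order expansion of $h$ on compact sets. The lower bound follows from H\"older's inequality. Both arguments are deterministic. The sampling model is needed only to ensure that $\Pr_n$ converges to $\Pr_*$ (with its $\rho$-th moment, in case (ii)) and that $H_n$ has a weak limit.

\appendix

\section{Proofs of the results}\label{app}

Section \ref{app:prelim} records two standard facts about $N$ and $S$. Section \ref{app:upper} proves Theorem \ref{thm:main}, and Section \ref{app:lower} proves Proposition \ref{prop:limit}. Assumptions A1)--A4) are in force throughout, and we write
\[
T_n=n^{1/2}R_n^{1/\rho}.
\]

\subsection{Proofs of the basic properties of $N$ and $S$}\label{app:prelim}
Let $\mathcal V$ be the set of continuous, compactly supported fields $v:\R^m\to\R^m$ with $\E\|v(W)\|_q^\rho<1$. The first lemma says that H\"older's inequality is sharp on $\mathcal V$.

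\begin{lemma}\label{lem:holder}
For every $\zeta\in\R^r$, we have $N(\zeta)=\sup_{v\in\mathcal V}\zeta^T\E[Dh(W)v(W)]$ in $[0,\infty]$.
\end{lemma}

\begin{proof}
Write $g=\zeta^TDh$. The supremum is at most $N(\zeta)$ by H\"older's inequality.

Conversely, let $a<N(\zeta)$, and take a ball $A$ so large that the bounded function $\|g\|_p1_A$ has $L^\sigma(\Pr_*)$-norm greater than $a$. The scalar H\"older inequality is sharp \cite[Proposition 6.13]{Folland}, so some Borel function $\phi$ vanishing off $A$ satisfies $\E_{\Pr_*}|\phi|^\rho<1$ and $\E_{\Pr_*}[\|g\|_p\phi]>a$. Take a Borel field $e$ with $\|e\|_q\le1$ and $ge=\|g\|_p$. (Where $g\neq0$, use $e_j=\operatorname{sgn}(g_j)(|g_j|/\|g\|_p)^{p-1}$ if $p<\infty$, and the signed coordinate vector of the first largest $|g_j|$ if $p=\infty$.)

Choose continuous fields $u_k\to\phi e$ in $L^\rho(\Pr_*)$, and a continuous, compactly supported $\chi:\R^m\to[0,1]$ equal to $1$ on $A$. Then $\chi u_k\to\phi e$ in $L^\rho(\Pr_*)$, and $g\chi$ is bounded. Hence $\chi u_k\in\mathcal V$ and $\E_{\Pr_*}[g\chi u_k]>a$ for large $k$.
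\end{proof}

\begin{lemma}\label{lem:S}
The function $S$ is finite, non-negative and continuous, and \eqref{eq:Rbar} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:holder}, $N$ is a supremum of linear forms, so it is lower semicontinuous. It is positive on the unit sphere by A4), hence bounded away from zero there. By homogeneity, the set $\{N\le1\}$ is compact. It contains $0$, and the first assertion follows. For $\rho=1$, formula \eqref{eq:Rbar} is the definition of $S(H)$.

For $\rho>1$, the objective in \eqref{eq:Rbar} is $-\infty$ where $N(\zeta)=\infty$. Elsewhere, Young's inequality gives
\[
\rho\,\zeta^TH-(\rho-1)N(\zeta)^\sigma\le\rho\,S(H)N(\zeta)-(\rho-1)N(\zeta)^\sigma\le S(H)^\rho .
\]
Equality holds at $\zeta=S(H)^{\rho-1}\zeta_0$, where $\zeta_0$ maximizes $\zeta^TH$ over $\{N\le1\}$.
\end{proof}

\subsection{Proof of the upper bound}\label{app:upper}
The next lemma is the heart of the proof. It concerns one fixed realization of $W_1,W_2,\ldots$

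\begin{lemma}\label{lem:upper}
Suppose that $\Pr_n\Rightarrow\Pr_*$. Along any subsequence on which $H_n\to x\in\R^r$, we have $\limsup T_n\le S(x)$.
\end{lemma}

\begin{proof}
Suppose that $T_n>t>0$ along a further subsequence. We must show that $t\le S(x)$. Put $\varepsilon_n=t/\sqrt n$ and consider the reachable moments,
\[
K_n=\big\{\E_\pi[h(U)]:\ \pi\text{ is a plan with }\E_\pi\|U-V\|_q^\rho\le\varepsilon_n^\rho\big\}\subset\R^r .
\]
This set is non-empty (take $U=V$) and convex (mix plans). It misses $0$, because $R_n>\varepsilon_n^\rho$. In finite dimensions, a point can be weakly separated from any convex set that misses it, closed or not \cite[Theorem 11.3]{Rock}. So there is a unit vector $\zeta_n$ such that
\begin{equation}\label{eq:sep}
\zeta_n^Ty\ge0\qquad\text{for all }y\in K_n .
\end{equation}
Passing to a subsequence once more, we may assume that $\zeta_n\to\zeta\ne0$.

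Fix $v\in\mathcal V$ and move each $W_i$ to $W_i-\varepsilon_nv(W_i)$. This plan costs $\varepsilon_n^\rho\,\E_{\Pr_n}\|v\|_q^\rho$, which is less than $\varepsilon_n^\rho$ for large $n$ since $\Pr_n\Rightarrow\Pr_*$. As $h$ is $C^1$ and $v$ is bounded with compact support,
\[
h(w-\varepsilon_nv(w))=h(w)-\varepsilon_nDh(w)v(w)+o(\varepsilon_n)\qquad\text{uniformly in }w\in\R^m.
\]
Therefore \eqref{eq:sep} gives, for large $n$,
\[
0\le\frac1{\sqrt n}\sum_{i=1}^n\zeta_n^Th\big(W_i-\varepsilon_nv(W_i)\big)
=\zeta_n^TH_n-t\,\zeta_n^T\E_{\Pr_n}[Dh\,v]+o(1).
\]
The function $Dh\,v$ is bounded and continuous, so in the limit $t\,\zeta^T\E[Dh(W)v(W)]\le\zeta^Tx$.

The vector $\zeta$ does not depend on $v$. Taking the supremum over $v\in\mathcal V$ and using Lemma \ref{lem:holder}, we obtain
\[
t\,N(\zeta)\le\zeta^Tx .
\]
Thus $N(\zeta)$ is finite, and it is positive by A4). Hence $t\le\zeta^Tx/N(\zeta)\le S(x)$.
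\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $\Delta_n=(T_n-S(H_n))^+$ and fix $M>0$. Almost surely $\Pr_n\Rightarrow\Pr_*$ \cite[Theorem 11.4.1]{Dudley}. On every such realization,
\[
\Delta_n\,1\{\|H_n\|_2\le M\}\to0 .
\]
Otherwise there would be a subsequence on which $H_n$ converges and $\Delta_n$ stays away from zero, contradicting Lemma \ref{lem:upper} and the continuity of $S$. So, for every $\eta>0$,
\[
\limsup_n\Pr(\Delta_n>\eta)\le\sup_n\Pr(\|H_n\|_2>M)\le M^{-2}\,\E\|h(W)\|_2^2 .
\]
Letting $M\to\infty$ shows that $\Delta_n\to0$ in probability. By Slutsky's lemma and continuous mapping,
\[
n^{\rho/2}R_n=T_n^\rho\le\big(S(H_n)+\Delta_n\big)^\rho\ \Rightarrow\ S(H)^\rho .
\]
This gives $n^{\rho/2}R_n\lesssim_D\bar R(\rho)$. Formula \eqref{eq:Rbar} was proved in Lemma \ref{lem:S}.
\end{proof}

\subsection{Proof of the matching lower bound}\label{app:lower}
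Again we begin with a fixed realization.

\begin{lemma}\label{lem:lower}
Assume (i) or (ii) of Proposition \ref{prop:limit}. Suppose that $\Pr_n\Rightarrow\Pr_*$ and, in case (ii), that $n^{-1}\sum_{i\le n}\|W_i\|_q^\rho\to\E\|W\|_q^\rho$. Along any subsequence on which $H_n\to x\in\R^r$, we have $T_n\to S(x)$.
\end{lemma}

\begin{proof}
All limits are taken along the subsequence. By Lemma \ref{lem:upper}, $\limsup T_n\le S(x)$, and in particular $R_n\to0$. It remains to show that $\zeta^Tx\le\liminf T_n$ whenever $N(\zeta)\le1$. Fix such a $\zeta$ and write $G=\|\zeta^TDh\|_p$.

By \eqref{eq:R}, for large $n$ we can choose random vectors $(U_n,V_n)$ on an auxiliary probability space with
\[
V_n\sim\Pr_n,\qquad\E[h(U_n)]=0,\qquad\big(\E\|U_n-V_n\|_q^\rho\big)^{1/\rho}\le R_n^{1/\rho}+1/n .
\]
Let $Z_n=V_n+\tau(U_n-V_n)$, where $\tau$ is uniform on $[0,1]$ and independent of $(U_n,V_n)$. The fundamental theorem of calculus and H\"older's inequality give
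\begin{equation}\label{eq:lower}
\begin{aligned}
\zeta^TH_n=\sqrt n\,\E\big[\zeta^Th(V_n)-\zeta^Th(U_n)\big]
&\le\sqrt n\,\E\big[G(Z_n)\,\|U_n-V_n\|_q\big]\\
&\le\|G(Z_n)\|_{L^\sigma}\,\big(T_n+n^{-1/2}\big).
\end{aligned}
\end{equation}
So it suffices to prove that $\limsup\|G(Z_n)\|_{L^\sigma}\le1$.

In case (i), $G\le1$ holds $\Pr_*$-almost everywhere. Since $G$ is continuous and $\Pr_*$ has full support, it holds everywhere.

In case (ii), $Z_n-V_n\to0$ in $L^\rho$. Hence $Z_n\Rightarrow W$ and $\E\|Z_n\|_q^\rho\to\E\|W\|_q^\rho$, because the same is true of $V_n$. For non-negative integrable variables converging weakly to an integrable limit, convergence of the means is equivalent to uniform integrability \cite[Theorems 3.5 and 3.6]{Bill}. Thus the variables $\|Z_n\|_q^\rho$ are uniformly integrable. So are the variables $G(Z_n)^\sigma$, since A3), A5) and $(\rho-1)\sigma=\rho$ give $G(w)^\sigma\le C(1+\|w\|_q^\rho)$ for some constant $C$. As $G(Z_n)\Rightarrow G(W)$, we conclude that $\E[G(Z_n)^\sigma]\to N(\zeta)^\sigma\le1$.
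\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:limit}}]
Almost every realization satisfies the hypotheses of Lemma \ref{lem:lower}; the moment condition in case (ii) is the strong law of large numbers. Repeat the proof of Theorem \ref{thm:main} with $\Delta_n=|T_n-S(H_n)|$, using Lemma \ref{lem:lower} in place of Lemma \ref{lem:upper}. This gives $T_n-S(H_n)\to0$ in probability, and hence $T_n^\rho\Rightarrow S(H)^\rho$.
\end{proof}

\subsection{Two remarks}

\begin{remark}[Measurability]\label{rem:meas}
The statements here and in \cite{BKM} presuppose that $R_n$ is a random variable. To check this, recall that the mean of an integrable random vector in $\R^{r+1}$ is a convex combination of $r+2$ of its values. Apply this to $(h(U),c(U,V))$, given $V=W_i$. It shows that the infimum in \eqref{eq:R} may be restricted to plans that split each $W_i$ among $r+2$ points. In terms of the sample, these points and their weights, feasibility is a closed condition, and having cost less than $t$ is an open one. The set of samples with $R_n<t$ is therefore a projection of a countable union of compact sets, and so is Borel.
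\end{remark}

\begin{remark}[Responses that cannot be moved]
The regression applications in \cite{BKM} take $W=(X,Y)\in\R^d\times\R$. The cost is $\|x-x'\|_q^\rho$ when $y=y'$, and is infinite otherwise. Both of our results hold for this cost, once $Dh$ is replaced by $D_xh$ and the support in (i) is required to have the form $\R^d\times\mathcal Y$. In Lemmas \ref{lem:holder} and \ref{lem:upper}, let the fields take values in $\R^d$ and move only $X$. In Lemma \ref{lem:lower}, finite cost forces $U_n$, $V_n$ and $Z_n$ to share their last coordinate. So \eqref{eq:lower} involves only $D_xh$, and in case (i) the point $Z_n$ lies in the support of $\Pr_*$, as the sample almost surely does.
\end{remark}

\end{document}
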